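\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\aaa}{\mathbb{A}}
\newcommand{\laz}{\mathbb{L}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\smk}{\mathbf{Sm}_k}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of Vishik's Theorem\\ on Unstable Operations in Algebraic Cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A.~Vishik proved that, in characteristic zero, additive operations from a free theory to any
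oriented cohomology theory are classified by their action on products of projective spaces.
We give a short proof. The data on projective spaces define a linear functional on the ring
which classifies homomorphisms between the two formal group laws, so only one operation has to be
constructed, and it is multiplicative. We define it by the Riemann--Roch formula for smooth divisors.
Cobordism with supports reduces the consistency of this definition to the equality of the classes of
$0$ and $\infty$ on $\pp^1$.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the construction of operations between oriented cohomology theories over a
field $k$ of characteristic zero. The universality of the algebraic cobordism $\Omega^*$ of
Levine--Morel \cite{LM}, together with the change of orientation of Quillen and Panin--Smirnov
(see \cite{Pa}), attaches a multiplicative operation to every isomorphism of formal group laws.
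Homomorphisms with a non-invertible linear term are out of reach of this method, as are most unstable
operations. Vishik constructed all the additive ones by proving the following result
\cite[Theorems 1.1 and 5.1]{V1}.

\begin{theorem}[Vishik]\label{main}
Let $A^*=\Omega^*\otimes_{\laz}A^*(k)$ be a free theory, let $B^*$ be any oriented cohomology theory
in the sense of Subsection \ref{defs}, and let $n,m\in\zz$. Restriction is a bijection from the set of
additive operations $A^n\to B^m$ onto the set of families of homomorphisms
$$
G:A^n((\pp^{\infty})^{\times l})\to B^m((\pp^{\infty})^{\times l}),\qquad l\geq 0,
$$
which commute with the pull-backs along
$(i)$ permutations of the factors,
$(ii)$ partial diagonals,
$(iii)$ partial Segre embeddings,
$(iv)$ the maps $(\spec(k)\hookrightarrow\pp^{\infty})\times(\pp^{\infty})^{\times r}$, and
$(v)$ partial projections.
\end{theorem}

The topological counterpart is due to Kashiwabara \cite{Ka}, and Vishik extended the theorem to
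non-additive operations in \cite{V2}. The proofs in \cite{V1} and \cite{V2} are the only ones we know.
Both rest on a presentation of $A^*(X)$ which is reached through three successive bi-complexes, and on
checking that a system of power series in arbitrarily many variables respects all its relations.

We prove Theorem \ref{main} without such a presentation. There are two changes.
The first is in the order of deduction. In \cite[Theorem 6.9]{V1} multiplicative operations are
obtained from Theorem \ref{main}. We observe that, conversely, the existence part of
Theorem \ref{main} follows by pure algebra from the next statement (see Theorem \ref{mult}).
Here $F$ is the universal formal group law over the Lazard ring $\laz$.

\begin{theorem}\label{intromult}
Let $R$ be a commutative $\laz$-algebra, let $\varphi:\laz\to R$ be another ring homomorphism, and let
$\gamma\in xR[[x]]$ satisfy $\gamma(F(x,y))=F^{\varphi}(\gamma(x),\gamma(y))$. Then there is a natural
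ring homomorphism $\Phi:\Omega^*(X)\to\Omega^*(X)\otimes_{\laz}R$ which extends $\varphi$ and sends
$c_1(L)$ to $\gamma(c_1(L))$ for every line bundle $L$.
\end{theorem}

The second change is that we keep track of supports. For classes supported on a normal crossing divisor,
the compatibility of $\Phi$ with pull-backs is just the identity imposed on $\gamma$
(Lemma \ref{pull}). After blowing up, every relation among such classes is a combination of pull-backs of
the relation $[0]=[\infty]$ on $\pp^1$. So the same compatibility shows that $\Phi$ respects all
relations (Lemma \ref{kernel}). This replaces the bi-complexes, the residue computations and the
weak factorization arguments of \cite[Sections 4, 5, 7]{V1}.

Several ideas are taken from \cite{V1}: the induction on dimension, the use of the Riemann--Roch
formula as a definition on normal crossing divisors, and the descent along blow-ups by restriction to the
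exceptional divisor. The uniqueness argument is a shortened form of Vishik's, and Lemma \ref{formula} is a
version with supports of his multiple points excess intersection formula, with a different proof.
No result of \cite{V1} or \cite{V2} is assumed. The ring used in the reduction is modelled on the ring of
additive unstable co-operations in topology \cite{RW,BJW}. Apart from the foundations of cobordism and
resolution of singularities, we need one deep result, Levine's comparison of $\Omega^*$ with
$\MGL$ (Theorem \ref{levine}). The proof in \cite{V1} starts from the same result.

Section \ref{theories} fixes the notation. Section \ref{operations} proves uniqueness and reduces existence
to Theorem \ref{intromult}, which is proved in Section \ref{construction}. Section \ref{tools} contains the
facts on blow-ups and divisors that we use. It depends only on Section \ref{theories}.

\section{Oriented theories and cobordism with supports}\label{theories}

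\subsection{Definitions}\label{defs}

By a variety we mean an object of the category $\smk$ of smooth quasi-projective $k$-schemes.
An \emph{oriented cohomology theory} is understood as in \cite[Definition 2.1]{V1}: it satisfies the
axioms of \cite[Definition 1.1.2]{LM} and the localization axiom. From the latter we need only that, for a
smooth closed $Z\subset X$, a class vanishing on $X\setminus Z$ is a push-forward from $Z$.
An \emph{additive operation} $A^n\to B^m$ is a morphism of presheaves of abelian groups on $\smk$.

Every theory $B^*$ has a formal group law $F_B$, which computes $c_1$ of a tensor product, and receives a
canonical morphism of theories $\theta:\Omega^*\to B^*$. One has $\Omega^*(k)=\laz$ and $F_{\Omega}=F$
\cite[Theorems 1.2.6, 1.2.7]{LM}. The group
$B^m((\pp^{\infty})^{\times l})=\varprojlim_N B^m((\pp^N)^{\times l})$ consists of the power series of total
degree $m$ over $B^*(k)$ in the classes $z_i=c_1(O(1)_i)$.

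We write $\Omega(X)$ for $\Omega^*(X)$ when the grading is irrelevant. Whenever a commutative $\laz$-algebra
$R$ is given, we put
$$
C(X)=\Omega(X)\otimes_{\laz}R.
$$
These rings inherit pull-backs, push-forwards and Chern classes from $\Omega$. If $R$ is a graded
$\laz$-algebra, they form a \emph{free theory}.

An \emph{snc divisor} is a reduced divisor with strict normal crossings, possibly empty.
A \emph{modification} is a composition of blow-ups with smooth nowhere dense centers.

\subsection{Classes with supports}

Let $\MGL^{p,q}_Z(X)$ be Voevodsky's cobordism of $X$ with supports in a closed subset $Z$.
It has the following standard properties. For the first three see \cite{Pa} and \cite[Section 1]{L1}.
\begin{itemize}
\item[(S1)] There are products, and pull-backs $f^*:\MGL^{p,q}_Z(X)\to\MGL^{p,q}_W(Y)$ for $f:Y\to X$ with
$f^{-1}(Z)\subset W$. There are long exact localization and Mayer--Vietoris sequences. The boundary map
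$\partial:\MGL^{p-1,q}(X\setminus Z)\to\MGL^{p,q}_Z(X)$ is $\laz$-linear and commutes with pull-backs.
\item[(S2)] For $W=f^{-1}(Z)$, the map $f^*$ is bijective if $f$ is a torsor under a vector bundle, or if $f$
is \'etale and an isomorphism over $Z$.
\item[(S3)] For a smooth closed subvariety $j:Z\to X$ of codimension $c$, the push-forward is an isomorphism
$j_*:\MGL^{p,q}(Z)\to\MGL^{p+2c,q+c}_Z(X)$. These maps are compatible with composition and transversal base
change, and satisfy the projection formula.
\item[(S4)] An effective Cartier divisor $\Delta$ supported in $Z$ has a class $[\Delta]\in\MGL^{2,1}_Z(X)$.
It equals $j_*(1)$ if $j:\Delta\to X$ is a smooth divisor. One has $f^*[\Delta]=[f^*\Delta]$ whenever
$f^*\Delta$ is defined, and $[\Delta+\Delta']=F([\Delta],[\Delta'])$.
\end{itemize}
The class in (S4) is the first Chern class with supports of $O(\Delta)$, trivialized outside $Z$ by its
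canonical section; see \cite[Section 5]{L2} and \cite[Subsection 1.4]{Na}.

For a connected variety $X$ with function field $K$, let $\MGL^{p,q}(K)$ be the colimit of
$\MGL^{p,q}(U)$ over the dense open subsets $U\subset X$. The next result is
\cite[Theorem 3.1, Lemma 4.3 and its proof]{L2}. It rests on the Hopkins--Morel spectral sequence,
established by Hoyois in \cite{Ho}.

\begin{theorem}[Levine]\label{levine}
The canonical morphism of theories $\Omega^*\to\MGL^{2*,*}$ is an isomorphism. For $K$ as above,
$\MGL^{2*,*}(K)=\laz$, and $\MGL^{p,q}(K)=0$ if $p>2q$. There is a class $\psi\in\MGL^{1,1}(\gm)$ whose
pull-backs $g^*\psi$, $g\in K^{\times}$, generate the $\laz$-module $\MGL^{2*-1,*}(K)$.
\end{theorem}

It follows that, for all closed $Z\subset X$,
\begin{equation}\label{vanish}
\MGL^{p,q}_Z(X)=0\quad\text{for }p>2q.
\end{equation}
Indeed, by (S3) and the vanishing for fields, a class in this group dies after the removal of a closed
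subset $Z'$ nowhere dense in $Z$. So it is supported on $Z'$, and induction on $\dim Z$ applies.

We put $\Omega_Z(X)=\MGL^{2*,*}_Z(X)$ and $C_Z(X)=\Omega_Z(X)\otimes_{\laz}R$. The image of
$y\in\Omega_Z(X)$ in $\Omega(X)$ is denoted by $\ov{y}$.

\section{Operations}\label{operations}

An operation clearly restricts to a family satisfying $(i)$--$(v)$. In this section we show that restriction
is injective, and deduce its surjectivity from Theorem \ref{intromult}.

\subsection{Uniqueness}

\begin{proposition}\label{unique}
Let $A^*$ be free. An additive operation $H:A^n\to B^m$ which vanishes on all products of projective spaces
is zero.
\end{proposition}

\begin{proof}
We show that $H$ vanishes on a connected $X$ by induction on $\dim X$, for all $n$, $m$ and $H$ at once.
Classes pulled back from $\spec(k)$ are killed by $H$. So by Lemma \ref{modif}(1),(2) it is enough to show that
$H(j_*x)=0$ for a smooth divisor $j:D\to X$ and $x\in A^{n-1}(D)$.

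First, $H$ vanishes on $D\times\pp^N\times\pp^N$. Indeed, for monomials $z^I,z^J$ in the two hyperplane
classes, the coefficient of $z^J$ in $H(u\cdot z^I)$ is an additive operation in $u$. It vanishes on products
of projective spaces, and hence on $D$.

Let $W$ be the blow-up of $X\times\aaa^1$ along $D\times 0$. Its exceptional divisor is a $\pp^1$-bundle
$q:P\to D$. The strict transform $h:D\times\aaa^1\to W$ meets $P$ transversally in a section $s:D\to P$, and
meets $X\times 1$ transversally in $D$. Writing $O(s(D))$ as a quotient of two very ample bundles, we see that
$s_*x=q^*x\cdot c_1(O(s(D)))$ is a pull-back from some $D\times\pp^N\times\pp^N$. Thus $H(s_*x)=0$.

Let $p:D\times\aaa^1\to D$ be the projection. The class $H(h_*p^*x)$ vanishes outside $D\times\aaa^1$. By
localization and homotopy invariance it equals $h_*p^*w$ for some $w\in B^*(D)$. Restriction to $P$ gives
$s_*w=H(s_*x)=0$, so $w=q_*s_*w=0$. Restriction to $X\times 1$ then gives $H(j_*x)=j_*w=0$.
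\end{proof}

\subsection{Reduction to one multiplicative operation}

Consider the polynomial ring $S=(B^*(k)\otimes_{\zz}A^*(k))[b_0,b_1,\ldots]$ and the series
$$
\gamma(x)=b_0x+b_1x^2+\ldots,\qquad \delta(x,y)=\gamma(F_B(x,y))-F_A(\gamma(x),\gamma(y)).
$$
Let $R$ be the quotient of $S$ by the ideal generated by the coefficients of $\delta$.
Linear maps are applied to power series coefficientwise.

\begin{proposition}\label{functional}
For every family $G$ as in Theorem \ref{main} there is a $B^*(k)$-linear map $\lambda:R\to B^*(k)$ such that
\begin{equation}\label{lambda}
G(p)=\lambda\big(p(\gamma(z_1),\ldots,\gamma(z_l))\big)\quad\text{for all $l$ and all }
p\in A^n((\pp^{\infty})^{\times l}).
\end{equation}
\end{proposition}

\begin{proof}
By $(i)$, $(ii)$, $(iv)$ and $(v)$, $G$ commutes with every substitution that sends each variable to a variable
or to zero. So $G(w_1\cdots w_N\cdot q(z))$ vanishes when any $w_s$ is set to zero, and is divisible by
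$w_1\cdots w_N$. Substituting variables $z_i$ for the $w_s$, we find that $G(z^Iq(z))$ is divisible by $z^I$.
By additivity, $G$ sends series of order $\geq N$ to series of order $\geq N$. Thus $G$ is continuous.

Grade $S$ by \emph{weight}: $B^*(k)$ has weight $0$, $A^i(k)$ has weight $i$, and every $b_i$ has weight $1$.
Define a $B^*(k)$-linear map $\lambda:S\to B^*(k)$ to be zero in weights other than $n$, and put
$$
\lambda(a\,b_{i_1}\cdots b_{i_l})=\text{the coefficient of }z_1^{i_1+1}\cdots z_l^{i_l+1}\text{ in }
G(a\,z_1\cdots z_l),\qquad a\in A^{n-l}(k).
$$
The right side is additive in $a$ and symmetric in the indices, so $\lambda$ is well defined.
By the divisibility above, \eqref{lambda} holds for $p=a\,z_1\cdots z_l$. It follows for all monomials by
substitution, and for all $p$ by additivity and continuity.

Now apply $(iii)$ to $a\,z_1\cdots z_l$ and compute both sides by \eqref{lambda}. The result is
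$$
\lambda\big(a\cdot\delta(x,y)\cdot\gamma(z_2)\cdots\gamma(z_l)\big)=0,\qquad l\geq 1,\ a\in A^{n-l}(k).
$$
The coefficients of $\delta$ are homogeneous of weight $1$. So the coefficients of the series in parentheses
span, over $B^*(k)$, the weight $n$ part of the ideal defining $R$. Hence $\lambda$ factors through $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Injectivity follows from Proposition \ref{unique}, since every class on a product of $l$ projective spaces
extends to $(\pp^{\infty})^{\times l}$.

Let $G$ be a family, with $\lambda$ as above. Make $R$ an $\laz$-algebra through $B^*(k)$, and let $\varphi$ be
the composition $\laz\to A^*(k)\to R$. Since $\delta=0$ over $R$, Theorem \ref{intromult} provides
$\Phi:\Omega(X)\to C(X)$. Consider the natural additive maps
$$
A^*(X)\longrightarrow C(X)\longrightarrow B^*(X),\qquad
\alpha\otimes a\mapsto a\,\Phi(\alpha),\qquad \omega\otimes r\mapsto\lambda(r)\,\theta(\omega).
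$$
Restrict their composition to degree $n$ and take its component of degree $m$. This is an additive operation
$A^n\to B^m$. On $(\pp^N)^{\times l}$ the first map sends $p(z_1,\ldots,z_l)$ to
$p(\gamma(z_1),\ldots,\gamma(z_l))$. By \eqref{lambda}, the operation extends $G$.
\end{proof}

\begin{remark}
In \cite[Theorem 5.1]{V1} the source is described as a theory \emph{of rational type}. Such a theory is free
for formal reasons. By definition, it is constant on function fields, and the generically trivial part of
$A^*(X)$ has a presentation of the following shape. The generators are the groups $A^*(V)$, for $V$ projective
over $X$ with $\dim V<\dim X$. The relations are parametrized by groups $A^*(W)$ with $\dim W\leq\dim X$,
through formulas which are natural in the theory and hold in every theory. By localization and resolution,
generators of the same kind suffice for $\Omega^*\otimes_{\laz}A^*(k)$. If
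$\Omega^*\otimes_{\laz}A^*(k)\to A^*$ is bijective in dimensions $<d$, then in dimension $d$ it is bijective on
generators, hence surjective, hence surjective on relations, hence bijective.
\end{remark}

\section{From formal group laws to $\smk$}\label{construction}

Fix $R$, $\varphi$ and $\gamma$ as in Theorem \ref{intromult}, and write $\gamma(x)=x\,\tau(x)$. A series $u$
over $\laz$ is regarded as a series over $R$ through the structure map, and its image under $\varphi$ is
denoted by $u^{\varphi}$. For a smooth divisor $j:D\to X$, let $\nu$ be the first Chern class of the normal
bundle, and put
$$
j_!:C(D)\to C(X),\qquad j_!(y)=j_*(\tau(\nu)\cdot y).
$$

\begin{theorem}\label{mult}
There are ring homomorphisms $\Phi:\Omega(X)\to C(X)$, $X\in\smk$, such that:
\begin{itemize}
\item[$(a)$] $\Phi(a)=\varphi(a)$ for $a\in\laz$, and $\Phi(c_1(L))=\gamma(c_1(L))$ for line bundles $L$;
\item[$(b)$] $\Phi$ commutes with pull-backs;
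\item[$(c)$] $\Phi\circ j_*=j_!\circ\Phi$ for smooth divisors $j:D\to X$.
\end{itemize}
\end{theorem}

The proof occupies this section. We use induction on the dimension and work one connected component at a
time. For a connected $X$ of dimension $0$ we have $\Omega(X)=\laz$, and we take $\Phi=\varphi$.
Let $d\geq 1$, and suppose that $\Phi$ is constructed, with $(a)$--$(c)$, on varieties of dimension $<d$.
From now on, $X$ and $Y$ are connected of dimension $\leq d$.

\subsection{Classes supported on a divisor}

Let $D\subset X$ be an snc divisor with components $j_i:D_i\to X$. Define
$$
\Phi_D:\Omega_D(X)\to C(X),\qquad \Phi_D\Big(\sum_i j_{i*}x_i\Big)=\sum_i j_{i!}\Phi(x_i).
$$
By Lemma \ref{snc}, this is well defined provided that a class $x\in\Omega(D_i\cap D_h)$ gives the same result
through $D_i$ and through $D_h$. By $(c)$ and the projection formula, both results are the push-forward of
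$\tau(\nu_i)\tau(\nu_h)\Phi(x)$, where $\nu_i=c_1(O(D_i))$. Note that $\Phi_D(ay)=\varphi(a)\Phi_D(y)$ for
$a\in\laz$, and that $\Phi_D(y)$ does not change when $D$ is enlarged.

\begin{lemma}\label{pull}
Let $f:Y\to X$ be a morphism, and let $D\subset X$ and $E\subset Y$ be snc divisors with $f^{-1}(D)\subset E$.
Then $\Phi_E(f^*y)=f^*\Phi_D(y)$ for all $y\in\Omega_D(X)$.
\end{lemma}

\begin{proof}
We may assume that $j:D\to X$ is a smooth divisor, $y=j_*x$, and $E=f^{-1}(D)$ as a set. We use Lemma
\ref{formula} and its notation. Thus $f^*D=\sum m_iE_i$, and $\sigma=\sum z_iu_i$ is the corresponding formal
sum, with $u_i\in\laz[[z_1,\ldots,z_r]]$. That lemma, applied over $\laz$, gives
$f^*y=\sum_i e_{i*}(u_i(\mu)\cdot f_i^*x)$. By $(a)$ and $(b)$ in dimension $<d$,
$$
\Phi_E(f^*y)=\sum_i e_{i*}\big(\tau(\mu_i)\,u_i^{\varphi}(\gamma(\mu))\cdot f_i^*\Phi(x)\big),
$$
where $\gamma$ is applied to each entry of $\mu$. Since $\gamma$ is a homomorphism of formal group laws,
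$$
\sum_i z_i\,\tau(z_i)\,u_i^{\varphi}(\gamma(z))=\sigma^{\varphi}(\gamma(z))=\gamma(\sigma)=\sigma\,\tau(\sigma).
$$
So $\Phi_E(f^*y)$ is the image in $C(Y)$ of $\langle\Phi(x),\sigma\tau(\sigma)\rangle$. By Lemma
\ref{formula} over $R$, this is $f^*j_!\Phi(x)$.
\end{proof}

\begin{lemma}\label{kernel}
If $y\in\Omega_D(X)$ and $\ov{y}=0$, then $\Phi_D(y)=0$.
\end{lemma}

\begin{proof}
First take $X=\pp^1$ and $D=\{0,\infty\}$. Then $y=a[0]+a'[\infty]$ with $a,a'\in\laz$. Both points have the
class $z=c_1(O(1))$, so $\ov{y}=0$ means that $a+a'=0$. Hence $\Phi_D(y)=\varphi(a+a')\tau(0)z=0$.
In particular, $\Phi_{\{0,\infty\}}(\partial\psi)=0$ for the class $\psi$ of Theorem \ref{levine}.

In general, $y=\partial w$ for some $w\in\MGL^{2*-1,*}(X\setminus D)$. By Theorem \ref{levine}, on a dense open
subset $U\subset X\setminus D$ we have $w|_U=\sum_s a_s\,g_s^*\psi$, with $a_s\in\laz$ and $g_s:U\to\gm$.
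By Theorem \ref{hironaka} there is a modification $\pi:Y\to X$ such that $E=Y\setminus\pi^{-1}(U)$ is an snc
divisor and each $g_s$ extends to a morphism $g_s:Y\to\pp^1$. Then $g_s^{-1}\{0,\infty\}\subset E$, and the
naturality of $\partial$ gives
$$
\pi^*y=\sum_s a_s\,g_s^*(\partial\psi)\quad\text{in }\Omega_E(Y).
$$
By Lemma \ref{pull}, applied to $\pi$ and to the $g_s$,
$$
\pi^*\Phi_D(y)=\Phi_E(\pi^*y)=\sum_s\varphi(a_s)\,g_s^*\Phi_{\{0,\infty\}}(\partial\psi)=0.
$$
Finally, $\pi^*$ is injective by Lemma \ref{modif}(1).
\end{proof}

\subsection{Arbitrary classes}

We describe $\Phi$ by its graph.

\begin{definition}
A pair $(\alpha,\beta)\in\Omega(X)\times C(X)$ is \emph{simple} if it has the form
$$
\big(a+\ov{y},\ \varphi(a)+\Phi_D(y)\big)
$$
for some $a\in\laz$, some snc divisor $D$ and some $y\in\Omega_D(X)$. It is \emph{matched} if its pull-back to
some modification of $X$ is simple.
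\end{definition}

A pair which becomes matched on a modification is itself matched. Moreover,
\begin{equation}\label{low}
\text{if }\dim X<d,\text{ then }(\alpha,\beta)\text{ is matched if and only if }\beta=\Phi(\alpha).
\end{equation}
Indeed, in this case $\varphi(a)+\Phi_D(y)=\Phi(a+\ov{y})$ by $(a)$ and $(c)$, and \eqref{low} follows from
$(b)$ and Lemma \ref{modif}(1),(2).

\begin{lemma}\label{pairs}
Matched pairs form a subgroup of $\Omega(X)\times C(X)$, and are preserved by the pull-back along any
morphism $f:Y\to X$.
\end{lemma}

\begin{proof}
Let two pairs be simple on modifications $X_1$ and $X_2$, with divisors $D_1$ and $D_2$. By Theorem
\ref{hironaka}, some modification of $X$ maps over $X$ to both $X_i$, so that the union of the preimages of the
$D_i$ is an snc divisor. By Lemma \ref{pull}, both pairs become simple there with this common divisor, and so
does their difference.

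For pull-backs we use induction on $\dim X$. By Lemma \ref{modif}(3) we may assume that the pair is simple.
Pairs $(a,\varphi(a))$ pull back to pairs of the same form. So by additivity it remains to treat
$(j_*x,\,j_!\Phi(x))$ for a smooth connected divisor $j:D\to X$.

If $f(Y)\not\subset D$, we modify $Y$ to make $f^{-1}(D)$ an snc divisor, and apply Lemma \ref{pull}.
Otherwise $f$ factors through $D$. By the self-intersection formula, the restriction of our pair to $D$ is
$$
\big(\nu x,\ \gamma(\nu)\Phi(x)\big)=\big(\nu x,\ \Phi(\nu x)\big).
$$
It is matched by \eqref{low}, and the induction hypothesis applies to $Y\to D$.
\end{proof}

\begin{lemma}\label{graph}
For every $\alpha\in\Omega(X)$ there is exactly one $\beta\in C(X)$ such that $(\alpha,\beta)$ is matched.
\end{lemma}

\begin{proof}
For uniqueness, let $(0,\beta)$ be matched. On some modification $\pi$ we have $a+\ov{y}=0$ and
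$\pi^*\beta=\varphi(a)+\Phi_D(y)$. Restriction to the generic point gives $a=0$, so $\pi^*\beta=0$ by Lemma
\ref{kernel}. Hence $\beta=0$.

By Lemma \ref{modif}(2), the pull-back of $\alpha$ to some modification belongs to a matched pair. So for
existence it is enough to descend along one blow-up $\pi:Y\to X$, with smooth center $Z$ and exceptional divisor
$\varepsilon:E\to Z$. Let $(\pi^*\alpha,\beta')$ be matched. Both $E$ and $Z$ have dimension $<d$. By Lemma
\ref{pairs}, \eqref{low} and $(b)$,
$$
\beta'|_E=\Phi(\varepsilon^*(\alpha|_Z))=\varepsilon^*\Phi(\alpha|_Z).
$$
By Lemma \ref{modif}(4), $\beta'=\pi^*\beta$ for some $\beta$, and then $(\alpha,\beta)$ is matched.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{mult}]
Define $\Phi(\alpha)$ to be the class $\beta$ of Lemma \ref{graph}. By \eqref{low} this agrees with the given
maps in dimension $<d$. By Lemma \ref{pairs} it is additive and satisfies $(b)$. The definition of simple pairs
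gives $(c)$, as well as $\Phi(1)=1$ and $\Phi(a\alpha)=\varphi(a)\Phi(\alpha)$ for $a\in\laz$.

By Lemma \ref{modif}(1),(2), it is therefore enough to check $\Phi(\alpha\alpha')=\Phi(\alpha)\Phi(\alpha')$
when $\alpha=j_*x$ for a smooth divisor $j$. In that case
$$
\Phi(j_*x\cdot\alpha')=\Phi(j_*(x\cdot j^*\alpha'))=j_!\big(\Phi(x)\cdot j^*\Phi(\alpha')\big)
=\Phi(j_*x)\cdot\Phi(\alpha').
$$
If $L=O(D)$ for a smooth divisor $j:D\to X$, then $\Phi(c_1(L))=j_!(1)=\gamma(c_1(L))$. By Bertini's theorem
every line bundle is a quotient of two such bundles, so its first Chern class is the formal difference of
theirs. As $\Phi$ is a ring homomorphism extending $\varphi$, and $\gamma$ respects formal differences, $(a)$
follows. This completes the induction step.
\end{proof}

\section{Basic tools}\label{tools}

In this section $R$ is any commutative $\laz$-algebra, and there is no restriction on dimensions.

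\subsection{Resolution of singularities and blow-ups}

\begin{theorem}[Hironaka \cite{Hi}]\label{hironaka}
Let $X$ be a connected variety and $Z\subsetneq X$ a closed subset. Let $P_s\to X$ be finitely many projective
morphisms of schemes, each with a rational section. Then there is a modification $\pi:Y\to X$ such that the set
$\pi^{-1}(Z)$ is an snc divisor and the rational sections extend to $X$-morphisms $Y\to P_s$.
\end{theorem}

\begin{lemma}\label{modif}
Let $X$ be a connected variety.
\begin{itemize}
\item[$(1)$] The pull-back along a modification of $X$ is injective, for $C$ and for every oriented
cohomology theory.
\item[$(2)$] For $\alpha\in C(X)$ there are $a\in R$, a modification $\pi:Y\to X$ and an snc divisor
$D\subset Y$ such that $\pi^*\alpha-a$ comes from $C_D(Y)$. In particular, it is a sum of push-forwards from
the components of $D$.
\item[$(3)$] For a morphism $Y\to X$ and a modification $X'\to X$, some modification of $Y$ admits an
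$X$-morphism to $X'$.
\item[$(4)$] Let $\pi:Y\to X$ be a blow-up with smooth nowhere dense center $Z$ and exceptional divisor
$\varepsilon:E\to Z$. If $\beta'\in C(Y)$ and $\beta'|_E\in\varepsilon^*C(Z)$, then $\beta'\in\pi^*C(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By the generalized degree formula \cite[Theorem 4.4.7]{LM}, $\pi_*(1)-1\in\Omega(X)$ is an $\laz$-linear
combination of classes of positive degree. These are nilpotent, as $\Omega^i(X)=0$ for $i>\dim X$. So
$\pi_*(1)$ is invertible in $\Omega(X)$, hence in $C(X)$ and in every theory. The map $\pi_*\pi^*$ is
multiplication by this element.

(2) Since $\Omega(k(X))=\laz$, the class $\alpha$ equals some $a\in R$ on a dense open subset $U$. Choose $\pi$
such that $D=\pi^{-1}(X\setminus U)$ is an snc divisor. The sequence
$\Omega_D(Y)\to\Omega(Y)\to\Omega(Y\setminus D)\to 0$ is exact by \eqref{vanish}, and stays exact after
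tensoring with $R$. The last assertion follows from Lemma \ref{snc} below.

(3) The fibers of a blow-up with smooth center are projective spaces over the residue fields. So the generic
points of $Y$ lift to $X'$, and Theorem \ref{hironaka} applies to $Y\times_XX'\to Y$.

(4) The blow-up square is homotopy cocartesian after suspension \cite[Section 3, 2.29--2.30]{MV}. Its long
exact sequence and \eqref{vanish} give the exact sequence
$\Omega(X)\to\Omega(Y)\oplus\Omega(Z)\to\Omega(E)\to 0$. Tensor it with $R$.
\end{proof}

\subsection{Divisors with strict normal crossings}

\begin{lemma}\label{snc}
For an snc divisor $D\subset X$ with components $D_1,\ldots,D_r$, the following sequence is exact. Its first map
is the difference of the two push-forwards.
$$
\bigoplus_{i<h}\Omega(D_i\cap D_h)\longrightarrow\bigoplus_i\Omega(D_i)\longrightarrow\Omega_D(X)
\longrightarrow 0.
$$
\end{lemma}

\begin{proof}
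For closed subsets $Z,Z'\subset X$, Mayer--Vietoris and \eqref{vanish} give the exact sequence
$$
\Omega_{Z\cap Z'}(X)\to\Omega_Z(X)\oplus\Omega_{Z'}(X)\to\Omega_{Z\cup Z'}(X)\to 0.
$$
In particular, a class supported on a finite union is a sum of classes supported on its members. Take
$Z=\bigcup_{i<r}D_i$ and $Z'=D_r$, and apply this remark to $Z\cap Z'=\bigcup_{i<r}(D_i\cap D_r)$.
The lemma follows from (S3) by induction on $r$.
\end{proof}

Let $j:D\to X$ be a smooth divisor, with $\nu$ the first Chern class of its normal bundle. Let $f:Y\to X$ be a
morphism such that the set $E=f^{-1}(D)$ is an snc divisor, with components $e_i:E_i\to Y$, $1\leq i\leq r$.
Write $f^*D=\sum m_iE_i$, and let $f_i:E_i\to D$ be the induced maps. Put $\mu_i=c_1(O(E_i))$,
$\mu=(\mu_1,\ldots,\mu_r)$ and
$$
\sigma=[m_1]\cdot_Fz_1+_F\ldots+_F[m_r]\cdot_Fz_r\in\laz[[z_1,\ldots,z_r]].
$$
For $y\in C(D)$ and $w=\sum_iz_iw_i$, with $w_i\in R[[z_1,\ldots,z_r]]$, put
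$$
\langle y,w\rangle=\sum_ie_{i*}\big(w_i(\mu)\cdot f_i^*y\big)\in C_E(Y).
$$

\begin{lemma}\label{formula}
The class $\langle y,w\rangle$ does not depend on the choice of the $w_i$. For every $v\in R[[x]]$,
$$
f^*j_*(v(\nu)\cdot y)=\langle y,\sigma\,v(\sigma)\rangle\quad\text{in }C_E(Y).
$$
\end{lemma}

\begin{proof}
Suppose first that $y=j^*y'$ for some $y'\in C(X)$. By the projection formula,
$$
\langle y,w\rangle=f^*y'\cdot w([E_1],\ldots,[E_r]),\qquad j_*(v(\nu)\cdot y)=y'\cdot[D]\cdot v([D]).
$$
Both assertions follow, because $f^*[D]=\sigma([E_1],\ldots,[E_r])$ by (S4).

It remains to arrange that $X$ retracts onto $D$. By (S2) and (S3), we may make a base change along a map
$X'\to X$ which is either a torsor under a vector bundle, or \'etale and an isomorphism over $D$.
By Jouanolou's trick \cite{Jo}, a base change of the first kind makes $X$ affine, say closed in $\aaa^N$.
As $D$ is affine, $T_{\aaa^N}|_D=T_D\oplus V$ for some vector bundle $V$. The map $V\to\aaa^N$,
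$(x,\xi)\mapsto x+\xi$, is \'etale on an open neighborhood $V^{\circ}$ of the zero section. So
$X\times_{\aaa^N}V^{\circ}\to X$ is \'etale and has a section over $D$. This section is open and closed in the
preimage of $D$. Removing the rest of that preimage, we obtain a map $X'\to X$ of the second kind, and
$X'\to V\to D$ is a retraction.
\end{proof}

\end{document}
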